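\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\es}{\emptyset}

\begin{document}

\title{Geometric Discretisation of the Elliptic Toda System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Laplace sequences of conjugate nets with complex conjugate
parameters are discretised. Their cross-ratio invariants satisfy a difference
equation on $\ZZ^3$, which is a discrete version of the elliptic Toda system of
any rank, infinite, open or periodic. The equation comes from a convex action.
Its Dirichlet problem is solved, and the solutions are proved to converge to the
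smooth ones. In rank one the construction reduces to the discrete conformal
equivalence of hyperbolic triangulations.

\bigskip

\noindent{\it Keywords:} Toda equation, Laplace sequences, discrete conformal
geometry, variational principles
\end{abstract}

\section{Introduction}

The Toda system
\begin{equation}\label{toda}
\partial\bar\partial\ln k_l=-k_{l+1}+2k_l-k_{l-1}
\end{equation}
enters geometry in two real forms. If $\partial,\bar\partial$ are derivatives
along two real coordinates, it is hyperbolic and governs Laplace sequences of
conjugate nets. Doliwa \cite{Dol} showed that Laplace sequences of nets with
planar quadrilaterals lead in the same way to Hirota's discrete Toda system
\cite{Hir}. If $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and
$k_l>0$, the system is elliptic and describes harmonic sequences and cyclic
Higgs bundles \cite{BPW,Dol2,Bar}. The construction of \cite{Dol} does not cover
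this case, because its lattice steps follow the characteristics, which are no
longer real.

Elliptic equations of this family have been discretised, with part of their
structure preserved, by means of:
\begin{itemize}
\item discrete conformal equivalence, for the Liouville equation
\cite{Luo,BPS}, with convergence results in \cite{Buc1,WZ};
\item orthogonal ring patterns, for the sinh-Gordon equation \cite{Bob}, with
a recent convergence result in \cite{Buc2};
\item Laplace transformations of self-adjoint operators on the triangular
lattice \cite{ND};
\item a lattice version of the Hitchin equations \cite{Ward}.
\end{itemize}
The first two approaches have convex variational principles and convergence
theorems, but they concern a single scalar field. The last two allow many
fields, but we know of no such theorems for them.

We give a discretisation which has these properties in every rank. It describes
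a class of discrete conjugate nets and their Laplace transforms through the
cross-ratios of \cite{Dol}, and the description is a bijection (Theorem
\ref{T1}). It has a convex action and a solvable Dirichlet problem (Theorem
\ref{T2}). Its solutions converge to those of (\ref{toda}), with an explicit
rate (Theorem \ref{T3}).

The algebra behind it is known. Equation (\ref{darb}) below is the discrete
Darboux system \cite{BK,DS} in a Hermitian reduction, which Kenyon and Pemantle
studied as a recurrence for minors \cite{KP}. For real rotation coefficients,
Xue, Ferapontov and Pavlov \cite{XFP} reduced the discrete Darboux system to one
equation for the $\tau$-function and found its dilogarithmic Lagrangian; see
also \cite{BMS}. Our equation is the counterpart of theirs for complex conjugate
coefficients, and we eliminate the phases as they do. What we add is that the
real form with alternating signature is a convex problem, and that it is a
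convergent discretisation of the elliptic Toda system. The method of angle
variables is taken from \cite{Riv,BPS}.

Section 2 recalls the smooth theory. Section 3 introduces the discrete
sequences, and Section 4 derives the equation for their invariants. Sections 5
and 6 treat the Dirichlet problem and the continuum limit.

\section{Harmonic sequences and the elliptic Toda system}

Let $V$ be a complex vector space with a Hermitian form $\langle\,,\rangle$,
antilinear in the first argument. The index set $I$ is either $\ZZ$ or
$\{0,\dots,n\}$ with $n\ge1$. We call the latter the \emph{open case}.

\begin{definition}
A harmonic sequence of alternating signature consists of pairwise orthogonal
$V$-valued functions $\psi_l$ of $z$, $l\in I$, such that
$H_l=(-1)^l\langle\psi_l,\psi_l\rangle>0$ and
\[
\partial\psi_l=\psi_{l+1}+(\partial\ln H_l)\psi_l,\qquad
\bar\partial\psi_l=k_l\psi_{l-1},\qquad k_l=H_l/H_{l-1}.
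\]
In the open case $\psi_{-1}=\psi_{n+1}=0$ and $k_0=k_{n+1}=0$.
\end{definition}

\begin{fact}[see \cite{BPW,Dol2}]
Each $[\psi_l]$ is a conjugate net in the parameters $z,\bar z$, with Laplace
transforms $[\psi_{l\pm1}]$. The invariants $k_l$ satisfy (\ref{toda}).
\end{fact}

Indeed, cross-differentiation gives
$\partial\bar\partial\psi_l=(\partial\ln H_l)\bar\partial\psi_l+k_l\psi_l$ and
$\partial\bar\partial\ln H_l=k_l-k_{l+1}$. Locally (\ref{toda}) can be written in
terms of real potentials:
\begin{equation}\label{phi}
\partial\bar\partial\varphi_l=-k_l,\qquad
k_l=\exp(\varphi_{l+1}-2\varphi_l+\varphi_{l-1}).
\end{equation}
In the open case $1\le l\le n$ and $\varphi_0=\varphi_{n+1}=0$; this is the
system of type $A_n$. The periodic system is the case $I=\ZZ$,
$\varphi_{l+N}=\varphi_l$.

\section{Discrete harmonic sequences and their linear system}

Let $e_1,e_2,e_3$ be the basis of $\ZZ^3$, let $e_S=\sum_{i\in S}e_i$, and put
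$\Delta_if(x)=f(x+e_i)-f(x)$. The \emph{level} of $x$ is $|x|=x_1+x_2+x_3$. An
edge, square or cube is labelled by its lowest vertex and has the level of that
vertex. A path is \emph{increasing} if all its steps are among the $e_i$. The
letters $i,j,k$ denote distinct indices.

\begin{definition}\label{dhs}
A discrete harmonic sequence assigns to each edge $(x,x+e_i)$ a vector
$\xi_i(x)\in V$, defined up to a phase and equal to zero for $|x|\notin I$. The
vectors span $V$ and satisfy two conditions.
\begin{itemize}
\item[(a)] $\langle\xi_i(x),\xi_i(x)\rangle=(-1)^{|x|}$ for $|x|\in I$, and the
vectors along any increasing path are pairwise orthogonal.
\item[(b)] The two increasing paths around a square span the same subspace. If
it is two-dimensional, then $\xi_i(x)$ and $\xi_j(x)$ are independent.
\end{itemize}
\end{definition}

The edges of level $l$ take the place of $\psi_l$. A square is \emph{proper} if
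$|x|,|x|+1\in I$. It then carries four distinct collinear points of the
projective space of $V$, and we put
$g_{ij}=(-1)^{|x|}\langle\xi_i,\xi_j\rangle=\bar g_{ji}$. The argument $x$ is
omitted when there is no shift. As in \cite{Dol}, the cross-ratio is
$Q(A,B,C,D)=\frac{(B-A)(D-C)}{(C-B)(D-A)}$.

\begin{fact}\label{net}
On each coordinate plane of directions $i,j$, as far as its squares are proper,
$[\xi_j]$ is a discrete conjugate net and $[\xi_i]$ is its Laplace transform.
The cross-ratio of a proper square is
\begin{equation}\label{K}
K_{ij}=Q\big(\xi_i(x),\xi_j(x),\xi_i(x+e_j),\xi_j(x+e_i)\big)=|g_{ij}|^2-1>0.
\end{equation}
\end{fact}

\begin{proof}
The lines of the squares at $x$ and $x+e_j$ contain two opposite sides of a
quadrilateral of $[\xi_j]$. They meet at $[\xi_i(x+e_j)]$, which proves the
first claim. By (a) and (b), $\xi_j(x+e_i)$ is proportional to the nonzero
vector $\xi_j-g_{ij}\xi_i$. The square of this vector is
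$(-1)^{|x|}(1-|g_{ij}|^2)$, so $|g_{ij}|>1$. In the coordinate $t$ of
$[\xi_j+t\xi_i]$ the four points are $\infty,0,-1/g_{ji},-g_{ij}$, and
(\ref{K}) follows.
\end{proof}

Write $s_{ij}=\sqrt{K_{ij}}$. In the open case we call the squares of levels
$-1$ and $n$ \emph{degenerate} and put $K_{ij}=s_{ij}=0$ on them.

\begin{fact}\label{linear}
The phases of the vectors can be chosen so that on all proper and degenerate
squares
\begin{equation}\label{lin}
\begin{aligned}
\xi_j(x)&=g_{ij}\,\xi_i(x)+s_{ij}\,\xi_j(x+e_i),\\
\xi_i(x+e_j)&=-s_{ij}\,\xi_i(x)-g_{ji}\,\xi_j(x+e_i).
\end{aligned}
\end{equation}
On a degenerate square this defines $g_{ij}=\bar g_{ji}$, of modulus one. The
remaining freedom is $\xi_j\mapsto\ee^{\ii\chi_j(x_j)}\xi_j$.
\end{fact}

\begin{proof}
On a proper square the first equation says that $\xi_j(x+e_i)$ is a positive
multiple of the projection of $\xi_j$ onto $\xi_i^\perp$. This transports the
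phase of $\xi_j$ over a plane $x_j={\rm const}$, or over a strip of it in the
open case. Both routes from $x$ to $x+e_i+e_k$ give a positive multiple of the
projection of $\xi_j$ onto $\{\xi_i,\xi_k\}^\perp$. The plane and the strip are
connected and simply connected, so the phases are fixed by one choice on each.
The second equation follows from the first and its version with $i,j$
exchanged. On a degenerate square (\ref{lin}) just expresses (b).
\end{proof}

Conversely, let numbers $g_{ij}=\bar g_{ji}$ be given, with $|g_{ij}|>1$ on
proper squares and $|g_{ij}|=1$ on degenerate ones. For a finite increasing path
$p$, let $W_p$ be the Hermitian space with an orthogonal basis labelled by those
edges of $p$ whose levels lie in $I$, normalised as in (a). If $p'$ is obtained
by flipping $p$ across a square, then (\ref{lin}) defines an isometry
$W_{p'}\to W_p$. The reverse flip gives the inverse isometry. We say that a cube
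\emph{closes} if the six flips around it compose to the identity. Equivalently,
its edges can be given vectors which satisfy (a) and (\ref{lin}).

\begin{fact}\label{close}
The numbers $g_{ij}$ come from a discrete harmonic sequence if and only if all
cubes close. The sequence is then unique up to isometry.
\end{fact}

\begin{proof}
Necessity is clear. Increasing paths from $a$ to $b$ are words in the letters
$1,2,3$, and the flips $ji\to ij$ with $j>i$ lead from any word to the sorted
one. Two such flips of one word either commute or lie in a subword $321$, which
is a cube. By induction on the number of inversions, all sorting sequences of a
word give the same isometry. Hence all the $W_p$ are identified with one space
$W[a,b]$. Two paths through an edge are joined by flips which do not move it,
so each edge has a well defined vector in $W[a,b]$. These spaces are nested as
the box $[a,b]$ grows, and their union $V$ carries the required sequence. Any
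other solution is the image of this one under a linear map which preserves the
form. That map is injective because the form on $V$ is non-degenerate.
\end{proof}

\begin{fact}\label{darboux}
A cube with $|x|,|x|+1\in I$ closes if and only if, for all $i,j,k$,
\begin{equation}\label{darb}
g_{jk}(x+e_i)=\frac{g_{ji}g_{ik}-g_{jk}}{s_{ij}s_{ik}}.
\end{equation}
If $G$ is the matrix $(g_{ij})$ with unit diagonal, then
\begin{equation}\label{det}
K_{ij}K_{ik}\,|\text{right side of }(\ref{darb})|^2=K_{ij}K_{ik}-\det G .
\end{equation}
In particular $K_{ij}K_{ik}K_{jk}(x+e_i)=-\det G$ on a closed cube.
\end{fact}

\begin{proof}
Equation (\ref{darb}) is the Hermitian product of
$\xi_j(x+e_i)=(\xi_j-g_{ij}\xi_i)/s_{ij}$ and $\xi_k(x+e_i)$, multiplied by
$(-1)^{|x|+1}$. Equation (\ref{det}) is the formula for $\det G$ through the
Schur complement of $G_{ii}$.

Now assume (\ref{darb}). Take $\xi_1,\xi_2,\xi_3$ with Gram matrix
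$(-1)^{|x|}G$, divide by the null space, and define the other vectors by
(\ref{lin}). If $|x|+2\in I$, the two definitions of $\xi_k(x+e_i+e_j)$ agree,
since both are the normalised projection of $\xi_k$ onto
$\{\xi_i,\xi_j\}^\perp$. Otherwise the upper faces are degenerate and
$\det G=0$. Then each $\xi_i^\perp$ is one-dimensional, and (\ref{lin}) holds on
those faces too.
\end{proof}

In the open case we shall also use the \emph{reflection} $x\mapsto c-x$, where
$|c|=n+1$. Multiply the form by $(-1)^n$ and change the signs of the vectors on
odd levels. Substitution shows that the reflected vectors satisfy (\ref{lin})
with $-g$ in place of $g$. We combine this with complex conjugation, so that $g$
becomes $-\bar g$. Cubes of levels $-1,-2$ are sent to cubes of levels $n-1,n$.

\section{Invariants and the discrete elliptic Toda system}

By Fact \ref{darboux}, $\Delta_i\ln K_{jk}$ does not depend on $i$ on a cube
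whose faces are all proper. Continue $\ln K_{jk}$ beyond the proper squares as a
constant in the direction $e_i$. The same is then true on every cube. Hence
there is a real \emph{potential} $u$ such that
\begin{equation}\label{pot}
K_{ij}=\exp(\Delta_i\Delta_ju)
\end{equation}
on the proper squares. It is unique up to the \emph{gauge}
$u\mapsto u+\sum_if_i(x_i)$. In the open case $u$ is defined on the levels
$0,\dots,n+1$. We put $u=-\infty$ on the levels $-1$ and $n+2$, so that
(\ref{pot}) holds on degenerate squares as well.

A cube is \emph{active} if $|x|+1\in I$. On an active cube write
$u_S=u(x+e_S)$ for $S\subset\{1,2,3\}$. Vertices with $u_S=-\infty$ are omitted
from all sums over $S$.

\begin{definition}\label{angles}
Let $P$ be the polytope of all $\theta=(\theta_S)$ such that $\theta_S\ge0$, the
sum of $\theta_S$ over each of the six faces is $\pi$, and $\theta_S=0$ wherever
$u_S=-\infty$. Let $P^\circ$ be its part where all the other $\theta_S$ are
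positive. The function $u$ is \emph{non-degenerate} on the cube if for some
$\theta\in P^\circ$
\[
u_S-\ln\sin\theta_S\quad\text{is an affine function of the vertex } e_S .
\]
The $\theta_S$ are then called the \emph{angles} of $u$.
\end{definition}

The angles are gauge invariant, and they are unique by Fact \ref{convex} below.
The face conditions amount to
\begin{equation}\label{faces}
\theta_{ij}=\pi-\theta_\es-\theta_i-\theta_j,\qquad
\theta_{123}=2\theta_\es+\theta_1+\theta_2+\theta_3-\pi .
\end{equation}

An active cube with $|x|\in I$ is \emph{positive} if
${\rm Im}\,(g_{12}g_{23}g_{31})>0$. A cube of level $-1$ in the open case is
positive if its reflection is. These conditions do not depend on the phases of
the vectors. A sequence is positive if all its active cubes are. We write
$\gamma_i=\arg g_{jk}$, and in formulas with $\gamma_i$ the triple $(i,j,k)$ is
cyclic.

\begin{fact}\label{cube}
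Let $|g_{ij}|^2=1+\exp(\Delta_i\Delta_ju)$ on the faces of an active cube. The
cube closes and is positive if and only if $u$ is non-degenerate on it and,
modulo $2\pi$,
\begin{equation}\label{phase}
\gamma_1+\gamma_2+\gamma_3=\theta_\es,\qquad
\Delta_i\gamma_i=-\theta_\es-\theta_i\quad(i=1,2,3).
\end{equation}
\end{fact}

\begin{proof}
First let $|x|\in I$. Take $\theta_\es=\alpha\in(0,\pi)$ and
$\theta_i\in(0,\pi-\alpha)$, and define the other $\theta_S$ by (\ref{faces}).
The number $\rho_i=\sin(\alpha+\theta_i)/\sin\theta_i$ takes every positive
value once as $\theta_i$ varies, and
$\rho_i-\ee^{\mp\ii\alpha}=\ee^{\pm\ii\theta_i}\sin\alpha/\sin\theta_i$. Hence
\begin{align}
\rho_i\rho_j-1&=\frac{\sin\alpha\sin\theta_{ij}}{\sin\theta_i\sin\theta_j},
\label{i1}\\
\sum_{i<j}\rho_i\rho_j-1-2\rho_1\rho_2\rho_3\cos\alpha
&=\frac{\sin^2\alpha\,\sin\theta_{123}}{\sin\theta_1\sin\theta_2\sin\theta_3},
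\label{i2}\\
\rho_i\ee^{-\ii\alpha}-1&=\ee^{-\ii(\alpha+\theta_i)}\frac{\sin\alpha}{\sin\theta_i}.
\label{i3}
\end{align}
The first two identities come from the imaginary parts of
$\ee^{\ii\alpha}(\rho_i-\ee^{-\ii\alpha})(\rho_j-\ee^{-\ii\alpha})$ and
$\ee^{2\ii\alpha}\prod_i(\rho_i-\ee^{-\ii\alpha})$. Suppose that
\begin{equation}\label{match}
|g_{ij}|^2=\rho_i\rho_j,\qquad \arg(g_{12}g_{23}g_{31})=\alpha .
\end{equation}
Then the left sides of (\ref{i1}), (\ref{i2}), (\ref{i3}) are $K_{ij}$,
$-\det G$ and, for cyclic $(i,j,k)$, $(g_{ji}g_{ik}-g_{jk})/g_{jk}$.

Let the cube be closed and positive. Choose $\alpha$ and $\theta_i$ so that
(\ref{match}) holds. We have $\theta_{ij}\in(-\pi,\pi)$ and $K_{ij}>0$, so
$\theta_{ij}\in(0,\pi)$ by (\ref{i1}). Then
$\theta_{123}=\alpha+\theta_2-\theta_{13}\in(-\pi,\pi)$. By Fact \ref{darboux}
and (\ref{i2}), $\theta_{123}$ is positive if the upper faces are proper and
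zero otherwise. Thus $\theta\in P^\circ$. The same formulas show that $u$ and
$\ln\sin\theta$ have equal mixed differences on all proper faces, so they differ
by an affine function. Finally, (\ref{darb}) and (\ref{i3}) give (\ref{phase}).

Conversely, non-degeneracy, (\ref{i1}) and the first equation of (\ref{phase})
give (\ref{match}). The two sides of (\ref{darb}) then have the same modulus by
(\ref{det}) and (\ref{i2}), and the same argument by (\ref{i3}).

For a cube of level $-1$ we apply the reflection. It replaces $\gamma_i$ by
$\pi-\gamma_i$ and exchanges opposite vertices. It preserves (\ref{phase}),
because $\theta_\es+\theta_i=\theta_{123}+\theta_{jk}$ and because, given the
second equation of (\ref{phase}), the first is equivalent to
\begin{equation}\label{top}
\textstyle\sum_i\gamma_i(x+e_i)=-\pi-\theta_{123}.
\end{equation}
\end{proof}

A vertex $y$ is \emph{inner} if $|y|-1,|y|\in I$. In the open case this means
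$1\le|y|\le n$.

\begin{definition}
The \emph{discrete elliptic Toda system} is the equation
\begin{equation}\label{DT}
\Theta(y):=\sum_S\theta_S(y-e_S)=2\pi
\end{equation}
at the inner vertices. The sum runs over the active cubes containing $y$, and
$\theta_S(x)$ are the angles of $u$ on the cube at $x$.
\end{definition}

\begin{theorem}\label{T1}
Formulas (\ref{K}) and (\ref{pot}) give a bijection between
\begin{itemize}
\item positive discrete harmonic sequences, up to isometry, and
\item functions $u$, up to gauge, which are non-degenerate on all active cubes
and satisfy $\Theta(y)\in2\pi\ZZ$ at all inner vertices.
\end{itemize}
\end{theorem}

We regard the vertices with $\Theta>2\pi$ as branch points. The non-degenerate
solutions of (\ref{DT}) are thus exactly the unbranched positive sequences.

\begin{proof}
By Facts \ref{close} and \ref{cube}, we must decide when a non-degenerate $u$
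admits phases $\gamma_i$ which close all cubes, and how unique they are.

In the open case the only inactive cubes which carry vectors have levels $n$ and
$-2$. One of level $n$ closes if and only if $\sum\gamma_i=0$. By reflection,
one of level $-2$ closes if and only if $\sum\gamma_i(x+e_i)=\pi$. Give these
cubes the auxiliary angles $\theta_\es=\theta_{123}=0$,
$\theta_i=\theta_{ij}=\pi/3$, which add nothing to $\Theta$ at inner vertices.
Define $\gamma_i$ on level $-2$ by the second equation of (\ref{phase}). The
closing conditions are now the first equation of (\ref{phase}) for
$-2\le|x|\le n$ and the second for $-2\le|x|\le n-1$. For $I=\ZZ$ they are
(\ref{phase}) for all $x$.

Substituting (\ref{faces}) into the definition of $\Theta$ gives the identity
\begin{equation}\label{ident}
\Theta(x+e_{123})-2\pi=\Delta_1\Delta_2\Delta_3\theta_\es
+\sum_i\Delta_j\Delta_k(\theta_\es+\theta_i).
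\end{equation}
The second equation of (\ref{phase}) can always be solved. It fixes $\gamma_i$
up to a function $c_i$ with $\Delta_ic_i=0$. By (\ref{ident}), the defect
$\delta=\sum\gamma_i-\theta_\es$ satisfies
\[
\Delta_1\Delta_2\Delta_3\delta(x)=2\pi-\Theta(x+e_{123})
\]
whenever $x+e_{123}$ is inner. A function from $\ZZ^3$ to $\RR/2\pi\ZZ$ has the
form $c_1+c_2+c_3$ if and only if $\Delta_1\Delta_2\Delta_3$ annihilates it. In
the open case, if $\Delta_1\Delta_2\Delta_3\delta=0$ where it is defined, then
$\delta$ can be continued level by level to all of $\ZZ^3$ with this property.
So the defect can be removed if and only if $\Theta\in2\pi\ZZ$.

Two solutions differ by functions $c_i$ whose sum vanishes on at least three
consecutive levels. The sum then vanishes everywhere, since it is annihilated by
$\Delta_1\Delta_2\Delta_3$. It follows that $\Delta_j\Delta_kc_i=0$ and
$c_i=\chi_k(x_k)-\chi_j(x_j)$ for some functions $\chi_1,\chi_2,\chi_3$. This is
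the freedom of Fact \ref{linear}, so the sequence is unique by Fact \ref{close}.
\end{proof}

The passage from $u$ to the vectors works in the same way in any box of $\ZZ^3$.
It therefore applies locally to the solutions found below.

\section{Convex action and the Dirichlet problem}

Let $\Lambda(t)=-\int_0^t\ln|2\sin s|\,ds$ be the Lobachevsky function, and
write $\theta\cdot u=\sum_S\theta_Su_S$. On an active cube define
\begin{equation}\label{F}
F(u)=\max_{\theta\in P}\Big(\theta\cdot u+\sum_S\Lambda(\theta_S)\Big).
\end{equation}
A point of $P$ is \emph{flat} if it equals $\pi$ at two opposite vertices and
zero elsewhere. The tangent space of $P$ consists of the vectors with zero face
sums, so its annihilator is the space of affine functions.

\begin{fact}\label{convex}
The maximum in (\ref{F}) is attained at a single point $\theta(u)$. If $u$ is
non-degenerate, this point is given by its angles. Otherwise it is flat. The
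function $F$ is convex and $C^1$, with gradient $\theta(u)$, and
\begin{equation}\label{mono}
(\theta(u)-\theta(u'))\cdot(u-u')\ge0,
\end{equation}
with equality only if $\theta(u)=\theta(u')$.
\end{fact}

\begin{proof}
For $A,B>0$ with $A+B<\pi$, the quadratic form
\[
q_{A,B}(a,b)=a^2\cot A+b^2\cot B-(a+b)^2\cot(A+B)
\]
has positive diagonal entries and determinant $1$, so it is positive definite.
Consider a face with positive angles $A,B,C,D$ and increments $a+b+c+d=0$. The
second variation of $\sum\Lambda$ over the face is
$-q_{A,B}(a,b)-q_{C,D}(c,d)$. If $D$ is held at zero, it is $-q_{A,B}(a,b)$.
(This is the concavity used in \cite{Riv,CKP}.) Two opposite faces contain each
vertex once. So $\sum_S\Lambda(\theta_S)$ is strictly concave on $P^\circ$ and,
by continuity, concave on $P$.

A point $\theta\in P^\circ$ is therefore a maximiser if and only if
$u-\ln\sin\theta$ is affine. If some $\theta_S=\pi$, the face conditions make
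$\theta$ flat. At any other point of $P\setminus P^\circ$ the derivative towards
$P^\circ$ is $+\infty$, because $\Lambda(t)\sim-t\ln t$ near zero. Thus every
maximiser is flat or lies in $P^\circ$. The maximisers form a convex set, which
has at most one point in $P^\circ$ and finitely many flat points. So there is
only one.

A maximum of affine functions over a compact set, with a unique maximiser, is
convex and $C^1$ with the stated gradient. Adding the inequalities which express
the maximality of $\theta(u)$ and $\theta(u')$ gives (\ref{mono}). In the case
of equality, each of the two points is a maximiser for both $u$ and $u'$.
\end{proof}

Using $\theta(u)$ for the angles, we can now read (\ref{DT}) for every $u$. We
shall need explicit systems of angles with vertex sums $2\pi$. For $h>0$ put
\[
\zeta_1=0,\quad\zeta_2=h,\quad\zeta_3=h\ee^{\ii\pi/3},\qquad
z(x)=x_1\zeta_1+x_2\zeta_2+x_3\zeta_3 .
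\]
This maps each level bijectively onto the equilateral triangular lattice of mesh
$h$. For the cube at $x$, let $T$ and $T'$ be the triangles with vertices
$z(x+e_i)$ and $z(x+e_j+e_k)$, respectively. Let $D_i$ be the derivative at
$z(x)$ along the vector $\zeta_i-\frac13(\zeta_1+\zeta_2+\zeta_3)$.

\begin{fact}\label{star}
Let $\varphi_l$ be any smooth real functions. In the open case let
$\varphi_l=0$ for $l\le0$ and $l>n$. Put
\[
\gamma_i^*(x)=\frac\pi3(x_j-x_i)
-\frac12\int_{z(x+e_j)}^{z(x+e_k)}*d\varphi_{|x|+1},
\]
with the integral taken along the segment. Define $\theta^*$ from $\gamma^*$ by
(\ref{phase}), read in $\RR$, and by (\ref{faces}). Then $\theta^*$ has the sum
$2\pi$ at every inner vertex. With $l=|x|+1$,
\begin{gather}
\theta^*_\es=-2\int_T\partial\bar\partial\varphi_l,\qquad
\theta^*_{123}=-2\int_{T'}\partial\bar\partial\varphi_{l+1},\label{ends}\\
\theta^*_i,\ \theta^*_{jk}=\frac\pi3+\frac{\sqrt3}2D_i(\varphi_l-\varphi_{l+1})
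+O(h^2).\label{mid}
\end{gather}
\end{fact}

\begin{proof}
Equations (\ref{ends}), where the integrals are taken with respect to area,
follow from Green's formula, (\ref{phase}) and (\ref{top}). The vertex sums
follow from (\ref{ident}); by (\ref{ends}), inactive cubes add nothing to them.
The outer unit normal to the side of $T$ opposite to $z(x+e_i)$ is
$-\frac{\sqrt3}h\big(\zeta_i-\frac13\sum\zeta_m\big)$. So the integral term of
$\gamma_i^*(x)$ is $\frac{\sqrt3}2D_i\varphi_l+O(h^2)$, and that of
$\gamma_i^*(x+e_i)$ is $\frac{\sqrt3}2D_i\varphi_{l+1}+O(h^2)$. This gives
(\ref{mid}), since $\theta^*_i=-\Delta_i\gamma^*_i-\theta^*_\es$ and
$\theta^*_{jk}=\theta^*_i+\theta^*_\es-\theta^*_{123}$.
\end{proof}

Let $\Omega$ be a finite set of inner vertices, let $\mathcal C$ be the set of
active cubes which meet $\Omega$, and let $u^0$ be given on these cubes. The
\emph{Dirichlet problem} asks for $u=u^0+w$, with $w=0$ outside $\Omega$, such
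that (\ref{DT}) holds on $\Omega$.

In the \emph{periodic} version $I=\ZZ$, and $\Omega$, $w$ and all
$\Delta_i\Delta_ju^0$ are invariant under the shift by $Ne_1$. Then $\Omega$ is
assumed finite modulo this shift, and vertices and cubes are counted modulo it.

\begin{theorem}\label{T2}
In both versions, the solutions of the Dirichlet problem are the minimisers of
the convex action
\[
\mathcal S(w)=\sum_{\mathcal C}\big(F(u^0+w)-F(u^0)\big)
-2\pi\sum_{y\in\Omega}w(y).
\]
A solution exists for every $u^0$, and all solutions have the same angles. If a
solution is non-degenerate on $\mathcal C$, it is the only solution.
\end{theorem}

\begin{proof}
By Fact \ref{convex}, $\mathcal S$ is convex and
$\partial\mathcal S/\partial w(y)=\Theta(y)-2\pi$. This proves the first claim.

Next, if $w$ is affine on every cube of $\mathcal C$, then $w=0$. Otherwise take
a point $y$ of its support with the largest value of $y_2-y_3$. The square at
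$y-e_3$ with directions $2,3$ is proper, and $\Delta_2\Delta_3w=-w(y)\ne0$ on it.

Choose angles $\theta^*\in P^\circ$ on $\mathcal C$ with vertex sums $2\pi$ on
$\Omega$. For $I=\ZZ$ take $\theta^*_S=\pi/4$. In the open case use Fact
\ref{star} with $\varphi_l=-|z|^2$ for $1\le l\le n$ and with small $h$. Then
$2\pi\sum_\Omega w=\sum_{\mathcal C}\theta^*\cdot w$, and so
\[
\mathcal S(w)\ge\sum_{\mathcal C}\max_{\theta\in P}\,(\theta-\theta^*)\cdot w
-{\rm const}.
\]
Each term of the sum is non-negative and vanishes only if $w$ is affine on the
cube. The sum is therefore positive for $w\ne0$. It is also continuous and
positively homogeneous, so $\mathcal S$ is coercive and has a minimiser.

For two solutions $u,u'$, the sum of the left sides of (\ref{mono}) over
$\mathcal C$ is $\sum_\Omega(\Theta-\Theta')(u-u')=0$. Hence they have the same
angles. If these lie in $P^\circ$, then $u-u'$ is affine on each cube, and
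$u=u'$.
\end{proof}

\section{Limit of the small lattice parameter}

Let $(\varphi_l)$ be a smooth solution of (\ref{phi}) near the closure of a
bounded domain $D\subset\CC$. It may be infinite, open or periodic. Let $J$ be,
respectively, any finite set of levels, $\{1,\dots,n\}$, or $\ZZ$. Put
\[
\Omega=\{x:\ |x|\in J,\ z(x)\in D\},\qquad
u^0(x)=\varphi_{|x|}(z(x))+|x|^2\ln h .
\]
In the periodic case we take the periodic version of the Dirichlet problem.

\begin{theorem}\label{T3}
For all sufficiently small $h$ the Dirichlet problem has exactly one solution,
and this solution is non-degenerate on $\mathcal C$. On every proper square
which meets $\Omega$, its invariants satisfy
\[
\big|h^{-2}K_{ij}(x)-k_{|x|+1}(z(x))\big|\le C\,h\,|\ln h|^{1/2},
\]
where $C$ does not depend on $h$.
\end{theorem}

\begin{proof}
We compare the solution both with $u^0$, which has the right boundary values,
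and with angles $\theta^*$, which have the right vertex sums. This is the idea
of the hypercircle method \cite{PS}. Constants do not depend on $h$, and
$\mathcal C$ has $O(h^{-2})$ elements.

\medskip
\emph{Step 1: consistency.} Let $\theta^*$ be given by Fact \ref{star} for our
$\varphi_l$. For the cube at $x$ put $l=|x|+1$. By (\ref{phi}) and (\ref{ends}),
\begin{equation}\label{size}
\theta^*_\es=\tfrac{\sqrt3}2h^2k_l\,(1+O(h)),\qquad
\theta^*_{123}=\tfrac{\sqrt3}2h^2k_{l+1}\,(1+O(h)),
\end{equation}
where $k_l,k_{l+1}$ are evaluated at $z(x)$. Together with (\ref{mid}), this
shows that for small $h$ we have $\theta^*\in P^\circ$ and
$\theta^*_S\le3\pi/8$. On each cube put $u^*=\ln\sin\theta^*$. We claim that
\begin{equation}\label{cons}
u^0-u^*=\text{affine}+r,\qquad
r_i,\,r_{jk}=O(h^2),\qquad r_\es,\,r_{123}=O(h).
\end{equation}

For a function $v$ on a cube write $L_i(v)=v_i+v_{jk}$. The differences
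$L_i-L_j$ vanish on affine functions. By Taylor's formula for $u^0$, and by
(\ref{mid}) for $u^*$, both $L_i(u^0)$ and $L_i(u^*)$ have the form
\[
(\text{a term independent of }i)+D_i(\varphi_l-\varphi_{l+1})+O(h^2).
\]
Choose the affine function so that $r_1=r_2=r_3=r_{23}=0$. Then
$r_{12},r_{13}=O(h^2)$. For $v=u^0$, and by (\ref{mid}), (\ref{size}) also for
$v=u^*$,
\begin{equation}\label{K0}
\exp(\Delta_i\Delta_jv)=h^2k_l\,(1+O(h))
\end{equation}
on the proper lower faces. The same holds with $k_{l+1}$ on the proper upper
faces. This gives $r_\es,r_{123}=O(h)$ and proves (\ref{cons}).

\medskip
\emph{Step 2: estimate of the angles.} Let $u=u^0+w$ be a solution given by
Theorem \ref{T2}, and put $d=\theta(u)-\theta^*$. The point
$\theta'=\theta^*+d/16$ lies in $P^\circ$, and its entries are at most
$7\pi/16$. Inequality (\ref{mono}) for $u$ and $u'=\ln\sin\theta'$ gives
$d\cdot(u-u')\ge0$. On $(0,7\pi/16]$ the function $t\cot t$ is bounded below by
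a positive constant. By the mean value theorem there is therefore an absolute
constant $c>0$ such that
\begin{equation}\label{lower}
d\cdot(u-u^*)\ge d\cdot(u'-u^*)\ge c\sum_S\frac{d_S^2}{\theta^*_S+|d_S|}.
\end{equation}

Both $\theta(u)$ and $\theta^*$ have vertex sums $2\pi$ on $\Omega$, so
$\sum_{\mathcal C}d\cdot w=0$. Also, $d$ annihilates affine functions. Hence
\begin{equation}\label{orth}
\sum_{\mathcal C}d\cdot(u-u^*)=\sum_{\mathcal C}d\cdot r .
\end{equation}
For small $h$ we have $|r_S|\le c/4$, and then
\[
|d_Sr_S|\le\frac c2\,\frac{d_S^2}{\theta^*_S+|d_S|}+\frac{\theta^*_Sr_S^2}c .
\]
This is immediate if $|d_S|\ge\theta^*_S$, and it follows from the
arithmetic--geometric mean inequality otherwise. By (\ref{size}) and
(\ref{cons}), $\theta^*_Sr_S^2=O(h^4)$ for every $S$. Combining this with
(\ref{lower}) and (\ref{orth}), and using $\theta_S^*+|d_S|\le2\pi$, we obtain
\begin{equation}\label{l2}
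\sum_{\mathcal C}\sum_Sd_S^2=O(h^2).
\end{equation}
In particular $d=O(h)$ on every cube, so no $\theta(u)$ is flat. By Fact
\ref{convex} the solution is non-degenerate, and by Theorem \ref{T2} it is
unique.

\medskip
\emph{Step 3: estimate of the invariants.} The differences $L_i-L_j$ involve
only the six middle vertices of a cube, where all angles are close to $\pi/3$.
Since $u-\ln\sin\theta(u)$ is affine, $(L_i-L_j)(u-u^*)=O(|d|)$. With
(\ref{cons}) and (\ref{l2}) this yields
\begin{equation}\label{energy}
\sum_{\mathcal C}\sum_{i<j}\big(L_i(w)-L_j(w)\big)^2=O(h^2).
\end{equation}

Consider the function $\kappa=\Delta_i\Delta_jw$ on the proper squares of one
level. These squares correspond to the edges $z(x+e_i)\,z(x+e_j)$ of the
triangular lattice. Call two of them adjacent if they are sides of one triangle.
They are then both lower faces or both upper faces of one active cube, and the
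two values of $\kappa$ differ by some $L_i(w)-L_j(w)$ on that cube. So
(\ref{energy}) bounds the Dirichlet energy $\mathcal E$ of $\kappa$ on a
periodic planar graph, the kagome lattice.

Moreover, $\kappa$ vanishes outside a disc of radius $R=O(1/h)$ in lattice
units, and therefore $\max\kappa^2\le C\mathcal E\ln R$. To recall why, sum the
increments of $\kappa$ along lattice paths which follow the rays from a given
vertex, and average over the rays. An edge at distance $t$ gets the weight
$O(1/(1+t))$. The squares of the weights sum to $O(\ln R)$, and the
Cauchy--Schwarz inequality applies.

Thus $\kappa=O(h|\ln h|^{1/2})$. Since
$K_{ij}=\ee^{\kappa}\exp(\Delta_i\Delta_ju^0)$, the theorem follows from
(\ref{K0}).
\end{proof}

\begin{remark}
For $n=1$ the vertices of level $1$ carry points of the hyperbolic plane, and
$K_{ij}=\sinh^2(\ell/2)$, where $\ell$ is the distance between neighbours. On a
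cube of level $0$ we have $\theta_{123}=0$, and (\ref{i1}) is the half-side
formula for a hyperbolic triangle with angles $\theta_1,\theta_2,\theta_3$.
Cubes of level $-1$ give the other triangles. Changing $u$ on level $1$ is the
vertex scaling of \cite{Luo,BPS}, and (\ref{DT}) says that the angles at each
vertex add up to $2\pi$. So (\ref{DT}) extends hyperbolic discrete conformal
equivalence, on the triangular lattice, to every rank.
\end{remark}

\begin{remark}
In the open case let $E(x)$ be the span of the vectors along an increasing path
from level $0$ to $x$. It does not depend on the path and has dimension $|x|$,
and $E(x)=E(x-e_1)+E(x-e_2)$ for $2\le|x|\le n+1$. The whole sequence is
therefore recovered, by spans and orthogonal complements, from the map
$y\mapsto E(y)\in\CC P^n$ on level $1$. This map sends each triangle of one of
the two classes to three collinear points, so it is a discrete holomorphic curve
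in the spirit of \cite{DN}. As in the smooth case, every unbranched positive
open sequence, and with it every non-degenerate solution, comes from such a
curve.
\end{remark}

\begin{remark}
The sequences of \cite{Dol} appear as a complexification. In the open case fix
$y$, put $f=e_1-e_2$, and consider
\[
X_l(m,m')=E(y+e_1+le_2+mf)\cap E(y+le_1+m'f)^\perp .
\]
Wherever these spaces are in general position, the line through $X_l(m-1,m')$
and $X_l(m,m')$ contains $X_{l+1}(m,m')$ and $X_{l+1}(m,m'-1)$. So the $X_l$
form a Laplace sequence in the sense of \cite{Dol}, and its invariant at
$l=m=m'=0$ is $K_{12}(y)$. The indices $m$ and $m'$ play the roles of $z$ and
$\bar z$ taken as independent variables. Equation (\ref{DT}) is a closed system
for the invariants on the real slice.
\end{remark}

\begin{remark}
Theorem \ref{T3} concerns the invariants, and we do not claim that its rate is
optimal. For arbitrary boundary data, Theorem \ref{T2} does not exclude flat
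cubes. The convexity relies on the alternating signature. Definite signature,
and Toda systems of other Lie types, are not treated here.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Dol} A. Doliwa, Geometric discretisation of the Toda system, Phys.
Lett. A 234 (1997) 187; arXiv:solv-int/9612006.
\bibitem{Hir} R. Hirota, Discrete analogue of a generalized Toda equation,
J. Phys. Soc. Japan 50 (1981) 3785.
\bibitem{BPW} J. Bolton, F. Pedit, L. Woodward, Minimal surfaces and the affine
Toda field model, J. Reine Angew. Math. 459 (1995) 119.
\bibitem{Dol2} A. Doliwa, Harmonic maps and Toda systems, J. Math. Phys. 38
(1997) 1685.
\bibitem{Bar} D. Baraglia, Cyclic Higgs bundles and the affine Toda equations,
Geom. Dedicata 174 (2015) 25.
\bibitem{Luo} F. Luo, Combinatorial Yamabe flow on surfaces, Commun. Contemp.
Math. 6 (2004) 765.
\bibitem{BPS} A. I. Bobenko, U. Pinkall, B. Springborn, Discrete conformal maps
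and ideal hyperbolic polyhedra, Geom. Topol. 19 (2015) 2155.
\bibitem{Buc1} U. B\"ucking, Approximation of conformal mappings using
conformally equivalent triangular lattices, arXiv:1507.06449.
\bibitem{WZ} T. Wu, X. Zhu, The convergence of discrete uniformizations for
closed surfaces, J. Differential Geom. 127 (2024).
\bibitem{Bob} A. I. Bobenko, Spherical and hyperbolic orthogonal ring patterns:
integrability and variational principles, arXiv:2409.06573.
\bibitem{Buc2} U. B\"ucking, Approximation of solutions of the sinh-Gordon
equation $\Delta u-\sinh(2u)=0$ by hyperbolic orthogonal ring patterns,
arXiv:2607.14348.
\bibitem{ND} S. P. Novikov, I. A. Dynnikov, Discrete spectral symmetries of
low-dimensional differential operators and difference operators on regular
lattices and two-dimensional manifolds, Russian Math. Surveys 52 (1997) 1057.
\bibitem{Ward} R. S. Ward, Symmetric instantons and discrete Hitchin equations,
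arXiv:1509.09128.
\bibitem{BK} L. V. Bogdanov, B. G. Konopelchenko, Lattice and $q$-difference
Darboux--Zakharov--Manakov systems via $\bar\partial$-dressing method,
J. Phys. A 28 (1995) L173.
\bibitem{DS} A. Doliwa, P. M. Santini, Multidimensional quadrilateral lattices
are integrable, Phys. Lett. A 233 (1997) 365.
\bibitem{KP} R. Kenyon, R. Pemantle, Principal minors and rhombus tilings,
arXiv:1404.1354.
\bibitem{XFP} L. Xue, E. V. Ferapontov, M. V. Pavlov, Lagrangian formulation of
the Darboux system, arXiv:2603.05211.
\bibitem{BMS} V. V. Bazhanov, V. V. Mangazeev, S. M. Sergeev, Quantum geometry
of 3-dimensional lattices, arXiv:0801.0129.
\bibitem{Riv} I. Rivin, Euclidean structures on simplicial surfaces and
hyperbolic volume, Ann. of Math. 139 (1994) 553.
\bibitem{CKP} H. Cohn, R. Kenyon, J. Propp, A variational principle for domino
tilings, J. Amer. Math. Soc. 14 (2001) 297.
\bibitem{PS} W. Prager, J. L. Synge, Approximations in elasticity based on the
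concept of function space, Quart. Appl. Math. 5 (1947) 241.
\bibitem{DN} I. A. Dynnikov, S. P. Novikov, Geometry of the triangle equation on
two-manifolds, Moscow Math. J. 3 (2003) 419.
\end{thebibliography}

\end{document}
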